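\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\zb}{\bar z}
\newcommand{\ah}{\hat a}
\newcommand{\lam}{\lambda}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf\boldmath $e^+e^-\to 6$ jets to all orders in parton level QCD:\\[2mm]
Durham and Cambridge rates at NNDL accuracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We resum the rate of electron-positron annihilation into six jets, or any other
number of jets, at next-to-next-to-double logarithmic (NNDL) accuracy and with full
colour dependence. The method is a generating function, in which the recombination
of soft gluons by the Durham algorithm is solved as a random walk on the parton
cascade. Results are given for the Durham and Cambridge schemes. They include the
three leading logarithms of the lowest-order six-jet rate and the Durham mean jet
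multiplicity in analytic form.
\end{abstract}

\section*{1. Introduction and motivation}

Jet fractions were among the standard measurements of LEP, and a future
electron-positron collider will repeat them with far larger samples. Six-jet final
states will be of special interest there, since top pairs and multi-boson events
have to be separated from their QCD background. Moretti \cite{moretti} computed this
background at leading order (LO), in the Durham (D) \cite{durham} and Cambridge (C)
\cite{cambridge} schemes, by numerical integration of the exact matrix elements. He
found the C rate to exceed the D rate by some 10--16\%, which he traced to the
`soft freezing' of resolved jets. He also noted that low values of the resolution
parameter $y$ call for a resummation.

Low $y$ is where the six-jet events are: the LO fraction at the $Z$ peak reaches one
per cent only near $y=0.001$. With $a=\alpha_s(s)/2\pi$ and $L=\ln(1/y)$, the
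$n$-jet fraction has the form
\begin{equation}\label{towers}
f_n(y)=\sum_{m\ge n-2}a^m\left(f^{(0)}_{nm}L^{2m}+f^{(1)}_{nm}L^{2m-1}
+f^{(2)}_{nm}L^{2m-2}+\dots\right),
\end{equation}
and $aL^2\simeq0.9$ at that point. The three towers shown are called double
logarithmic (DL), next-to-DL (NDL) and NNDL.

Much has been calculated since Ref.~\cite{moretti}. At fixed order, the four-jet
rate has reached ${\cal O}(\alpha_s^4)$ \cite{nnlo}, and next-to-leading order rates
exist for five jets and, at leading colour, for six and seven \cite{nlo}. The two-jet
rate has been resummed at next-to-leading logarithmic (NLL) accuracy in the exponent
\cite{bsz} and one order beyond \cite{bmmz}. The scales $y_{34}$, $y_{45}$ and
$y_{56}$ are known at NLL when the previous jets are required to be hard and well
separated \cite{bprs}. That requirement removes the region that dominates
eq.~(\ref{towers}), where all the additional jets are soft or collinear. For the
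multi-jet fractions themselves, the best all-order result we know of is still the NDL
one of Ref.~\cite{durham} (see also \cite{gerwick}), which does not distinguish the D
scheme from the C scheme.

The closest work to ours is that of Medves, Soto-Ontoso and Soyez
\cite{mss,mss2}, who obtained the {\sl mean} Lund and Cambridge multiplicities at
NNDL accuracy. They left the multiplicity distribution open. They also identified a
Durham effect at this accuracy, which involves several gluons near the resolution
scale, and argued that it would need semi-numerical ingredients.

In the present paper we determine the third tower of eq.~(\ref{towers}) for all $n$
and $m$, in both schemes, for massless quarks and with no large-$N_c$ approximation.
Our classification of the phase space regions follows Ref.~\cite{mss}, and the
constants that enter the C scheme were first computed there. We rederive them,
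because we need to know which non-linear term each one multiplies. What is new is the
non-linear system of equations, its extension to the D scheme, and the jet rates that
follow. The derivation is an analysis by regions, based on the standard soft and
collinear factorisation of QCD amplitudes. It is given in Section 2. Section 3
contains the results and a summary.

\section*{2. Matrix Elements and clustering}

Both schemes use the measure
\begin{equation}
y_{ij}=\frac{\min(E_i^2,E_j^2)\,d_{ij}^2}{s},\qquad d_{ij}^2=2(1-\cos\theta_{ij}),
\end{equation}
and merge objects by adding their four-momenta. The D scheme merges the pair with the
smallest $y_{ij}$ until all $y_{ij}\ge y$. The C scheme selects the pair with the
smallest angle. It merges the pair if $y_{ij}<y$, and otherwise stores the softer
member as a jet and removes it from the list (soft freezing).

We write $k_c^2=ys$, $C_q=C_F$, $C_g=C_A$, $T=T_Rn_f$ and $\zb=1-z$. The quantity to
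be computed is
\begin{equation}
\Phi(u)=\sum_n u^nf_n(y).
\end{equation}
We call $Z_i(\lam)$ the corresponding function for a parton $i$ of energy $E$ that
radiates at angles below $d$, where $\lam=\ln(E^2d^2/k_c^2)$. The primary quarks have
$E=\sqrt s/2$ and $d=2$, so that $\lam=L$. A prime on a function denotes $d/d\lam$.
The $\overline{\rm MS}$ coupling at the scale $k_c^2e^\lam$ is needed only at one
loop,
\begin{equation}
a_\lam=\frac{a}{1-ab_0(L-\lam)},\qquad b_0=\frac{11}{6}C_A-\frac23T,
\end{equation}
since the two-loop term is of relative order $a^2L$.

\paragraph{Power counting.}
Take the logarithms of energies and angles as integration variables. In the DL region
they all differ by amounts of order $L$, and an event is a tree of soft branchings at
decreasing angles. A branching is {\sl resolved} if $k_t=\min(z,\zb)E\theta>k_c$. A
factor $1/L$ is lost for each {\sl coincidence}, by which we mean a condition that
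confines one combination of the logarithms to a range of order one. Three kinds of
coincidence can change the integrand:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(H)] a branching is hard, $z\sim\zb$;
\item[(A)] two successive angles are comparable, or the first angle is of order one;
\item[(M)] a branching is marginal, $k_t\sim k_c$.
\end{itemize}
Away from these, the corrections fall off as powers of ratios of scales. NNDL accuracy
therefore needs at most two coincidences. When two are present, everything else can be
evaluated at DL accuracy, and shifts of order one in the arguments of the $Z_i$ can be
ignored. In the equations below this amounts to counting $a\sim L^{-2}$ and
$d/d\lam\sim L^{-1}$, and to dropping terms of order $L^{-3}$ from $\ln\Phi$.

Suppose first that there is no coincidence of type A. The C scheme then undoes the
tree starting from the smallest angle, and each resolved branching adds one jet.
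Freezing does not alter the later tests: the survivor is harder than the frozen jet and
the later angles are larger, so it satisfies $E\theta>k_c$ with or without that jet.

The D scheme undoes the tree in order of increasing $k_t$. Each soft daughter is merged
with its nearest neighbour in angle, which is one of the descendants of its sister.
This changes the other transverse momenta by at most the $k_t$ of the merged parton. The
number of jets is thus the same as in the C scheme, unless two branchings are marginal.

\paragraph{The reference cascade.}
For strongly ordered angles the matrix elements are those of coherent branching
\cite{coherence}. Counting one jet per resolved branching gives $Z_i(0)=u$ and
\begin{equation}\label{cb}
Z_i'(\lam)=\sum_{jk}\int_0^1dz\,a_{\lam+2\ln z\zb}\,P_{i\to jk}(z)\,\Theta(k_t-k_c)
\left[Z_j(\lam+2\ln z)Z_k(\lam+2\ln\zb)-Z_i(\lam)\right],
\end{equation}
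where
\begin{equation}
P_{q\to gq}=C_F\Big(\frac2z-2+z\Big),\quad
P_{g\to gg}=C_A\Big(\frac2z-2+z\zb\Big),\quad
P_{g\to q\bar q}=T(1-2z\zb).
\end{equation}
The pole $2C_i/z$, with $Z_k$ taken at $\lam$, contributes
$C_i\int_0^\lam d\lam'a_{\lam'}[Z_g(\lam')-1]$ to $Z_i'/Z_i$. In the remainder $z$ is
of order one, and we expand the $Z$'s to first order in $\ln z$ and $\ln\zb$, as is
customary for hadron multiplicities \cite{gradient}. The zeroth order gives the usual
coefficients $-\frac32C_F$, $-\frac{11}6C_A$ and $\frac23T$. The first order requires
\begin{align}
2\int_0^1dz\,(z-2)\ln z&=\frac72,&
2\int_0^1dz\,\Big(\frac2z-2+z\Big)\ln\zb&=\frac52-\frac{2\pi^2}3,\nonumber\\
2\int_0^1dz\,(1-2z\zb)\ln z\zb&=-\frac{26}9,&
2\int_0^1dz\,\Big[\frac{2\ln\zb}z+(z\zb-2)\ln z\zb\Big]&=\frac{67}9-\frac{2\pi^2}3.
\label{grad}
\end{align}
The expansion fails for $\lam\sim1$ (the region HM). There $Z_i=u+{\cal O}(a)$, so
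the only effect is to change the initial value to $u[1+ae_i(u-1)]$. The $e_i$ are the
constant terms at large $\lam$ of
$\sum_{jk}\int dz\,P_{i\to jk}\max\{0,\lam+2\ln\min(z,\zb)\}$, namely
\begin{equation}\label{end}
e_q=C_F\Big(3+3\ln2-\frac{\pi^2}3\Big),\qquad
e_g=C_A\Big(\frac{137}{36}-\frac{\pi^2}3\Big)-\frac{29}{18}T+2b_0\ln2 .
\end{equation}
It remains to correct eq.~(\ref{cb}) in the regions A, AA, AH, AM and MM.

\paragraph{Energy-ordered gluons at comparable angles (A and AA).}
These regions involve at most three gluons at a given angular scale. The gluons are
radiated by a two-pronged antenna, formed either by the primary $q\bar q$ pair or by a
parton $i$ and the rest of the event. For $m\le3$ gluons, real or virtual, the
connected part of this radiation has the colour factor $C_iC_A^{m-1}$ \cite{webs};
other invariants need four gluons. We may therefore compute the correction in the
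planar limit and restore the overall factor $2C_i/C_A$ afterwards.

In that limit the generating function $D_{ij}$ for gluons of energy below $E$ from a
dipole $ij$ obeys \cite{coherence,bms}
\begin{equation}\label{dipole}
\frac{\partial\ln D_{ij}}{\partial\ln E^2}=\frac{aC_A}2\int\frac{d\Omega_k}{\pi}\,
\frac{d_{ij}^2}{d_{ik}^2d_{kj}^2}\,\Theta\big(E\min(d_{ik},d_{kj})-k_c\big)
\left[\frac{uD_{ik}D_{kj}}{D_{ij}}-1\right].
\end{equation}
Here a gluon is provisionally counted if it is resolved from both ends of its own
dipole. The true criterion is restored below, in the region AM. By symmetry we keep the
half $d_{ik}<d_{kj}$, and we define
\begin{equation}
\rho=\ln(d_{ik}^2/d_{kj}^2),\qquad \chi=\ln(d_{kj}^2/d_{ij}^2),\qquad
\lam=\ln(E^2d_{ij}^2/k_c^2).
\end{equation}
The measure becomes $d\rho\,d\varphi/2\pi$, where $\varphi$ is the azimuth in the
dipole rest frame. Inserting $uD_{ij}=Y(\lam)$, the right-hand side of
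eq.~(\ref{dipole}) is
\begin{equation}\label{Y}
aC_A\int_{-\infty}^0d\rho\int\frac{d\varphi}{2\pi}\,\Theta(\lam+\rho+\chi)
\left[\frac{Y(\lam+\rho+\chi)\,Y(\lam+\chi)}{Y(\lam)}-1\right].
\end{equation}
For $\chi=0$ this is the soft part of eq.~(\ref{cb}), so $Y=Z_g$.

Now $\chi$ vanishes exponentially as $\rho\to-\infty$, so it matters only for
$|\rho|\lesssim1$. The term of first order in $\chi$ in the integrand is then
$\chi\,[2Y'(\lam)+(u-1)\delta(\lam+\rho)]$. Integrated over $\lam$, it gives
\begin{equation}\label{chi}
\delta\ln D_{ij}=aC_A\,\bar\chi\,[2(Z_g-u)+(u-1)],\qquad
\bar\chi=\int_{-\infty}^0d\rho\int\frac{d\varphi}{2\pi}\,\chi .
\end{equation}
Terms of second order in $\chi$ are of order $a^2L$, and so is the effect of $\chi$ on
the scale of the coupling. The same holds for the feedback of eq.~(\ref{chi}) on
eq.~(\ref{dipole}), because it drops out of $D_{ik}D_{kj}/D_{ij}$ when $k$ is collinear
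to $i$. This last statement uses $\bar\chi=0$ for a narrow dipole, which we now show.

For a narrow dipole $\chi=-\ln|1+e^{\rho/2+i\varphi}|^2$, whose azimuthal average is
zero. Hence eq.~(\ref{cb}) needs no correction inside a jet. For the back-to-back dipole
$d_{ik}^2+d_{kj}^2=4$, so that $\chi=-\ln(1+e^\rho)$ and $\bar\chi=-\pi^2/12$.
Replacing $C_A$ by $2C_F$ we find
\begin{equation}\label{wide}
\delta\ln\Phi=aC_F\Big[-\frac{\pi^2}3\big(Z_g(L)-1\big)+\frac{\pi^2}6(u-1)\Big].
\end{equation}
In particular the region A produces no NDL term, whatever the slowly varying weights.
It therefore gives nothing when it is combined with a second coincidence in another
part of the tree.

\paragraph{Comparable angles and energies (AH).}
There are three cases. The first is a hard gluon at wide angle, which replaces the
weight $Z_q^2$ by $Z_q^2Z_g$. Since the rates are normalised to the total cross section,
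its only effect is to change the coefficient $-\pi^2/3$ in eq.~(\ref{wide}) into some
number $h$.

This number does not depend on the resolution criterion, so we fix it with the
convenient cut $(1-x_1)(1-x_2)>y$ on the quark energy fractions. For a soft gluon this
cut is $\Theta(\lam+\rho+2\chi)$. It doubles the last term of eq.~(\ref{chi}), which
removes the term in $u-1$ from eq.~(\ref{wide}). For a collinear gluon it is
$z^2\zb E^2\theta^2>k_c^2$. Thus, at large $L$,
\begin{align}
h&=\int dx_1dx_2\,\frac{(x_1^2+x_2^2)\,\Theta\big((1-x_1)(1-x_2)-y\big)}{(1-x_1)(1-x_2)}
-2\int_0^1dz\,\frac{P_{q\to gq}}{C_F}\max\{0,L+\ln z^2\zb\}\nonumber\\
&=\Big(L^2-3L+6-\frac{\pi^2}3\Big)-\Big(L^2-3L+\frac{19}2-\frac{2\pi^2}3\Big)
=\frac{\pi^2}3-\frac72 .\label{h}
\end{align}

The second case is a hard collinear splitting $i\to jk$ at an angle $\theta$, together
with a soft gluon at a similar angle. The weight of the gluon is constant over this
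region, so only its rate integrated over angles matters. An antenna $mn$ with collinear
cut-off $\delta$ has the $\rho$ range $2\ln(d_{mn}^2/\delta^2)$. The colour weight of the
antenna $jk$ is $(C_j+C_k-C_i)/2$, so the rate depends on $\theta$ through
$(C_j+C_k-C_i)\ln(\theta^2/\delta^2)$, with no additional constant. This is what
eq.~(\ref{cb}) gives, and there is no correction.

The third case is a pair of soft partons of similar energy. Their inclusive rate,
including the virtual term, multiplies the single-gluon rate by $1+aK$, where \cite{cmw}
\begin{equation}
K=\kappa C_A-\frac{10}9T,\qquad\kappa=\frac{67}{18}-\frac{\pi^2}6 .
\end{equation}
Given a soft gluon of transverse momentum $k_t$, the probability that it is replaced by
a pair of mass $\mu k_t$ is \cite{double}
\begin{equation}\label{pair}
\frac a2\,\frac{d\mu^2}{\mu^2(1+\mu^2)}\,dz\,\frac{d\varphi}{2\pi}
\left\{C_A\left[\frac{U+\bar U}{z\zb}+\frac{1-U}{2\zb}+\frac{1-\bar U}{2z}-4+X\right]
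+2T(1-X)\right\},
\end{equation}
with
\begin{equation}
U=\frac{z-\zb\mu^2}{z+2\mu\sqrt{z\zb}\cos\varphi+\zb\mu^2},\qquad
X=\frac{\big[2\sqrt{z\zb}\cos\varphi+(1-2z)\mu\big]^2}{1+\mu^2}.
\end{equation}
Here $\bar U$ follows from $U$ by $z\leftrightarrow\zb$ and $\varphi\to\varphi+\pi$. In
terms of $\tau=\mu^2/(1+\mu^2)$ the measure is $d\tau/\tau$, and the azimuthal averages are
$\langle U\rangle={\rm sgn}(z-\tau)$ and $\langle X\rangle=2z\zb+(1-6z\zb)\tau$.

Eq.~(\ref{cb}) uses instead the small-$\mu$ form of eq.~(\ref{pair}), with the angular
ordering condition $\mu^2<z\zb$. The exact probabilities exceed these by $aD_{gg}$ and
$aD_{q\bar q}$, where
\begin{align}
D_{gg}&=\frac{C_A}2\int_0^1dz\Big[(4-2z\zb)\ln z\zb+1-6z\zb-\frac{\ln z}{\zb}
-\frac{\ln\zb}z\Big]=-\kappa C_A,\nonumber\\
D_{q\bar q}&=-T\int_0^1dz\big[(1-2z\zb)\ln z\zb+1-6z\zb\big]=\frac{13}9T .
\end{align}
Nothing is counted twice, because the energy-ordered part of this difference integrates
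to zero at constant weights. The soft weight $a_\lam(Z_g-1)$ thus acquires the term
\begin{equation}\label{pairsum}
a^2\big[K(Z_g-1)+D_{gg}(Z_g^2-Z_g)+D_{q\bar q}(Z_q^2-Z_g)\big].
\end{equation}

\paragraph{A marginal gluon near a resolved branching (AM).}
Here the two schemes differ for the first time. In the complex plane of small angles, put
parton $i$ at $0$ and a resolved soft gluon at $1$. A still softer gluon is emitted at
$x$ with probability
\begin{equation}
a\,d\ln E^2\,\frac{d^2x}{\pi}\left[\frac{C_i-C_A/2}{|x|^2}+\frac{C_A/2}{|1-x|^2}
+\frac{C_A/2}{|x|^2|1-x|^2}\right].
\end{equation}
So far we have counted it if $ER_0>k_c$, with $R_0=|x|$, $|1-x|$ and
$\min(|x|,|1-x|)$ in the three terms respectively. If the algorithm uses a distance $R$
instead, the energy integral of the difference is $\ln(R^2/R_0^2)$. Every resolved soft
gluon emitted by $i$ therefore carries a factor $1+ac_i(u-1)$, where $c_i$ is the
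remaining integral over $x$.

In the D scheme $R=\min(|x|,|1-x|)$. The third term does not contribute, and the first
two give equal integrals. With $v=1/x$, and averaging over the phase of $1-v$,
\begin{equation}\label{cD}
c_i^{D}=C_i\int_{|1-v|<1}\frac{d^2v}{\pi|v|^2}\ln|1-v|^2
=C_i\int_0^1dw\,\frac{\ln w}{1-w}=-\frac{\pi^2}6\,C_i .
\end{equation}

The C scheme differs when the two harder partons are the closest pair. The gluon at $1$ is
then frozen, and $R=|x|$. This matters for $1<|1-x|<|x|$, that is, in the circular
segment $F=\{|v|<|1-v|<1\}$. The functions $\alpha=\ln|v|$ and $\beta=\ln|1-v|$ are
harmonic, so
\begin{align}
c_i^C-c_i^D&=-\frac2\pi\int_Fd^2v\,\beta\big[C_i|\nabla\alpha|^2
+C_A\nabla\beta\cdot\nabla(\beta-\alpha)\big]\nonumber\\
&=-\frac2\pi\oint_{\partial F}dl\,\Big[C_i\Big(\alpha\beta\,\partial_n\alpha
-\frac{\alpha^2}2\partial_n\beta\Big)+\frac{C_A}2\beta^2\partial_n(\beta-\alpha)\Big].
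\end{align}
On the chord, $\alpha=\beta=-\ln(2\cos\phi)$ and
$\partial_n\alpha\,dl=-\partial_n\beta\,dl=d\phi$, with $|\phi|<\pi/3$. On the arc,
$\beta=0$, $\alpha=\ln|2\sin\phi|$ and $\partial_n\beta\,dl=2d\phi$, with
$|\phi|<\pi/6$. The contour integral is therefore $C_i(3J_1-2J_2)-2C_AJ_1$, in terms of the
classical log-sine integrals
\begin{equation}
J_1=\int_0^{\pi/3}d\phi\,\ln^2(2\cos\phi)=\frac{\pi^3}{108},\qquad
J_2=\int_0^{\pi/6}d\phi\,\ln^2(2\sin\phi)=\frac{7\pi^3}{216}.
\end{equation}
The effect of soft freezing is thus
\begin{equation}\label{cC}
\Delta_i\equiv c_i^C-c_i^D=\frac{\pi^2}{27}\,(2C_i+C_A).
\end{equation}

\paragraph{Two marginal gluons (MM).}
This region contributes only in the D scheme, where two unresolved gluons can merge into a
jet \cite{bsz,mss}. The angles are strongly ordered. Gluon 1 can be absorbed by gluon 2
only if 2 is a descendant of the sister of 1, and only if $k_{t1}<k_{t2}$; otherwise 2 is
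merged first. It must also be closer to 2 than to the emitter of 2, so that the relative
azimuth satisfies $|\varphi|<\pi/2$. The merged object has transverse momentum
$|\vec k_{t1}+\vec k_{t2}|>k_{t2}$. Hence no jet is ever lost, and one is gained if
$k_{t2}<k_c<|\vec k_{t1}+\vec k_{t2}|$.

A line of colour charge $C$ emits marginal gluons with density
$2aC\,d\lam\,d\ln k_t\,d\varphi/2\pi$. Apart from the two factors $C\,d\lam$, the phase
space for gaining a jet is, with $\zeta=k_{t1}/k_{t2}$,
\begin{equation}\label{pi8}
4a^2\int_0^1\frac{d\zeta}\zeta\int_{-\pi/2}^{\pi/2}\frac{d\varphi}{2\pi}
\ln|1+\zeta e^{i\varphi}|=\frac{4a^2}\pi\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^3}
=\frac{\pi^2}8a^2 .
\end{equation}

The difficulty is that any of the resolved partons, whose number is arbitrary, may capture
gluon 1 instead. When 1 is merged, only the resolved branchings and gluon 2 are left among
the descendants of its sister. Gluon 1 is softer than all these objects and goes to the
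nearest, which is the one whose direction has the largest projection on $\vec k_{t1}$.
Since the angles are strongly ordered, this object is found by walking down the tree and
choosing at each branching the daughter with the larger projection.

At DL accuracy the azimuths are uniform and independent, and they do not affect the number
of jets. {\sl The walk therefore takes either daughter with probability $1/2$ at each
resolved branching.} Gluon 2 captures gluon 1 precisely when it is attached to the path of
this walk and $|\varphi|<\pi/2$.

Let $\Omega=\int C\,d\lam$ be the colour-weighted length of the path, which stops at
$\lam=0$. For a walk that starts on a parton $i$ at the scale $\lam$, define $\omega_i$ by
$Z_i\omega_i=\langle u^n\Omega\rangle$, averaged over DL trees and walks. In the first
interval $d\lam$ the length grows by $C_id\lam$, and a resolved gluon may be emitted. This
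gives
\begin{equation}
(Z_i\omega_i)'=C_iZ_i+aC_iZ_i\int_0^\lam d\lam'
\Big[Z_g(\lam')\,\frac{\omega_i(\lam)+\omega_g(\lam')}2-\omega_i(\lam)\Big].
\end{equation}
Using $Z_i'=aC_iZ_i\int_0^\lam d\lam'(Z_g-1)$, we obtain
\begin{equation}\label{omegaeq}
\frac{\omega_i'}{C_i}=1+\int_0^\lam d\lam'\,\Xi''(\lam')\,\omega_g(\lam')-\Xi'\omega_i,
\qquad \Xi(\lam)\equiv\frac a2\int_0^\lam d\lam'\,(\lam-\lam')Z_g(\lam'),
\end{equation}
with $\omega_i(0)=0$.

These equations can be solved for any $Z_g$. Differentiating the one for $i=g$ gives
$\omega_g''=-C_A\Xi'\omega_g'$, so that $\omega_g'=C_Ae^{-C_A\Xi}$. The difference
of the two equations then gives
$(\omega_q-\omega_g)'+C_F\Xi'(\omega_q-\omega_g)=(C_F-C_A)e^{-C_A\Xi}$. Therefore
\begin{equation}\label{omega}
\omega_i(\lam)=C_A\int_0^\lam d\lam'\,e^{-C_A\Xi(\lam')}
-(C_A-C_i)\,e^{-C_i\Xi(\lam)}\int_0^\lam d\lam'\,e^{-(C_A-C_i)\Xi(\lam')} .
\end{equation}
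The extra jet changes the weight of the event by a factor $u$. By eq.~(\ref{pi8}), the
emission of gluon 1 at the scale $\lam$ thus adds $\frac{\pi^2}8a^2C_i(u-1)\,\omega_i$ to
$Z_i'/Z_i$. This completes the list of regions.

\section*{3. Results}

Collecting the contributions of Section 2, we obtain our main result. The three towers of
eq.~(\ref{towers}) are generated, for every $n$ and $m$, by
\begin{equation}\label{Phi}
\Phi(u)=Z_q^2(L)\left\{1+aC_F\Big[\Big(\frac{\pi^2}3-\frac72\Big)\big(Z_g(L)-1\big)
+\frac{\pi^2}6(u-1)\Big]\right\},
\end{equation}
where $Z_i(0)=u[1+ae_i(u-1)]$ and
\begin{align}
\frac{Z_q'}{Z_q}&=C_FS_q+a_\lam C_F\Big[-\frac32(Z_g-1)+\frac72Z_g'
+\Big(\frac52-\frac{2\pi^2}3\Big)Z_g\frac{Z_q'}{Z_q}\Big],\label{Zq}\\
\frac{Z_g'}{Z_g}&=C_AS_g+a_\lam C_A\Big[-\frac{11}6(Z_g-1)
+\Big(\frac{67}9-\frac{2\pi^2}3\Big)Z_g'\Big]\nonumber\\
&\qquad+a_\lam T\Big[\frac23\Big(\frac{Z_q^2}{Z_g}-1\Big)
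-\frac{13}9\frac{(Z_q^2)'}{Z_g}\Big],\label{Zg}\\
S_i&=\int_0^\lam d\lam'\,a_{\lam'}(Z_g-1)
+\delta_D\,\frac{\pi^2}8a^2(u-1)\,\omega_i(\lam)\nonumber\\
&\qquad+a^2\int_0^\lam d\lam'\Big[-\kappa C_A(Z_g-1)^2+\frac T9(13Z_q^2-23Z_g+10)
+c_i(u-1)Z_g\Big].\label{S}
\end{align}
Here $e_i$ and $\omega_i$ are given by eqs.~(\ref{end}) and (\ref{omega}), and
\begin{equation}
\text{D:}\quad\delta_D=1,\ \ c_i=-\frac{\pi^2}6C_i;\qquad\quad
\text{C:}\quad\delta_D=0,\ \ c_i=-\frac{5\pi^2}{54}C_i+\frac{\pi^2}{27}C_A .
\end{equation}
The coefficient of $u^k$ on the right-hand sides involves $\ln(Z_i/u)$ only up to order
$u^{k-1}$. Each $f_n$ therefore follows from a finite number of quadratures. The resummed
six-jet fraction is the coefficient of $u^6$, and it needs four steps beyond the Sudakov
form factors.

Four limits can be compared with the literature.

(i) At first order we find $f_3=aC_F(L^2-3L+\frac52+6\ln2-\frac{\pi^2}6)$. This is the known
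small-$y$ limit \cite{durham,brown}, which was not used in eq.~(\ref{h}).

(ii) For $u\to0$ one has $\omega_q=C_F\lam$. Hence $f_2^D/f_2^C=1-\frac{\pi^2}{32}R'^2$ with
$R'=2aC_FL$, which is the first term of the multiple-emission function of Ref.~\cite{bsz}.

(iii) The constants in eq.~(\ref{grad}), together with $e_i$, $h/2$, $D_{gg}$, $D_{q\bar q}$
and $c_i^C$, agree with those found for the mean multiplicity and collected in Table 1 of
Ref.~\cite{mss2}.

(iv) Put $r=C_F/C_A$, $t=T/C_A$ and $\gamma_0^2=aC_A$. Freeze the coupling, linearise with
$Z_i=1+(u-1)N_i$, and look for the growing solution $N_i\propto e^{\gamma\lam}$. With
$K_1=\frac{11}{12}+\frac t3(1-2r)$, eqs.~(\ref{Zq})--(\ref{S}) give
$N_q/N_g=r[1+(2K_1-\frac32)\gamma_0+\dots]$ and
\begin{equation}
\gamma^2+2K_1\gamma_0^2\gamma=\gamma_0^2+\gamma_0^4\Big[\frac{67}9-\frac{2\pi^2}3
-\frac{23}9t+\frac43tr\Big(2K_1-\frac32\Big)\Big].
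\end{equation}
Thus $\gamma=\gamma_0(1-K_1\gamma_0+K_2\gamma_0^2)$, with
\begin{equation}
288K_2=1193-96\pi^2-56t(5+2r)+16t^2(1+4r-12r^2).
\end{equation}
In every colour structure this equals the multiplicity anomalous dimension obtained, by a
quite different method, from the resummed timelike splitting functions
\cite{bkk}\footnote{In eq.~(36) of the second paper of Ref.~\cite{bkk} the $n_f^2$ term
appears outside the factor $1/288$. The sum $K_q^{(2)}+K_g^{(2)}$ in eq.~(3) of
Ref.~\cite{had} confirms that it belongs inside.}.

\medskip
We now turn to the LO rates, and in particular to the function $G(y)$ defined in
Ref.~\cite{moretti} by $f_6=a^4G(y)+\dots$. The LO terms are isolated by letting $u\to\infty$
at fixed $\ah=au$. Writing $Z_q=uq$, $Z_g=ug$ and $I=\int_0^\lam d\lam'$, we have
\begin{align}
\ln q&=\ah e_q+\ah C_F\Big\{I^2[g+\ah\Sigma_q]-\frac32Ig
+\Big[\frac72+r\Big(\frac52-\frac{2\pi^2}3\Big)\Big](g-1)\Big\},\nonumber\\
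\ln g&=\ah e_g+\ah C_A\Big\{I^2[g+\ah\Sigma_g]
-I\Big[\frac{11}6g-\frac{2t}3\frac{q^2}g+\frac{13t}9\frac{(q^2)'}g\Big]
+\Big(\frac{67}9-\frac{2\pi^2}3\Big)(g-1)\Big\},\label{tree}
\end{align}
where $\Sigma_i=-\kappa C_Ag^2+\frac{13}9Tq^2+c_ig$. In the last term of the first line we
used the DL relation $q=g^r$. Iterating these equations involves only integrals of
polynomials. The outcome is
\begin{equation}\label{phim}
\ln\frac{\Phi}{u^2}=\sum_{m\ge1}\ah^m\phi_m,\qquad
\phi_m=C_F\Big(\frac{C_A}2\Big)^{m-1}\big(\phi_{m0}L^{2m}+\phi_{m1}L^{2m-1}
+\phi_{m2}L^{2m-2}+\dots\big),
\end{equation}
with the coefficients listed in Tab.~\ref{tab1} for the D scheme.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.55}\small
\begin{tabular}{|c|c|c|l|}
\hline
$m$&$\phi_{m0}$&$\phi_{m1}$&\multicolumn{1}{c|}{$\phi_{m2}$}\\ \hline\hline
1&$1$&$-3$&$\frac52+6\ln2-\frac{\pi^2}6$\\ \hline
2&$\frac16$&$-\frac{20}9+\frac49t$&
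$\frac{55}6+2b\ln2+r\big(5-\frac{5\pi^2}3\big)-\frac73t$\\ \hline
3&$\frac2{45}$&$-\frac{91}{90}+\frac2{45}t(3+2r)$&
$\frac{1129}{108}-\frac{\pi^2}9+\frac23b\ln2+r\big(\frac{10}3-\frac{17\pi^2}{18}\big)$\\
&&&$\quad-\,t\big(\frac{65}{27}+\frac43r\big)$\\ \hline
4&$\frac{17}{1260}$&$-\frac{169}{378}+t\big(\frac{10}{189}+\frac8{315}r(1+r)\big)$&
$\frac{1177}{162}-\frac{19\pi^2}{270}+\frac4{15}b\ln2
+r\big(\frac{17}9-\frac{14\pi^2}{27}\big)$\\
&&&$\quad-\,t\big(\frac{22}{15}+\frac{38}{45}r+\frac8{15}r^2\big)
+\frac4{405}t^2(3+2r)$\\ \hline
\end{tabular}
\caption{The coefficients of eq.~(\ref{phim}) in the D scheme, with $r=C_F/C_A$,
$t=T_Rn_f/C_A$ and $b=(11-4t)/3$. The columns $\phi_{m0}$ and $\phi_{m1}$ follow already
from Ref.~\cite{durham}.}
\label{tab1}
\end{center}
\end{table}

The C scheme can be obtained in closed form at all multiplicities. The DL solution of
eq.~(\ref{tree}) is $g=1/\cos^2\psi$, with $\psi=L\sqrt{\ah C_A/2}$. Changing $c_i$ by
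$\Delta_i$ multiplies $\ah$ by $1+\ah\Delta_i$ in the DL term of the equation for parton $i$.
Hence $\delta\ln g=\ah\Delta_g\psi\tan\psi$ and
$\delta\ln q=r[\delta\ln g+\ah(\Delta_q-\Delta_g)\ln g]$, so that at LO
\begin{equation}\label{closed}
\frac{\Phi^C-\Phi^D}{u^2}=\frac{2\pi^2}{27}\,\ah C_F\,
\frac{3\psi\tan\psi+4(1-r)\ln\cos\psi}{(\cos\psi)^{4r}} .
\end{equation}

The six-jet coefficient is
$G=\phi_4+\phi_1\phi_3+\frac12\phi_2^2+\frac12\phi_1^2\phi_2+\frac1{24}\phi_1^4$. For three
colours and $n_f=5$ we find
\begin{align}
G^D(y)&=0.7220\,L^8-13.639\,L^7+106.74\,L^6+{\cal O}(L^5),\nonumber\\
G^C(y)&=0.7220\,L^8-13.639\,L^7+113.65\,L^6+{\cal O}(L^5).\label{G}
\end{align}
By eq.~(\ref{closed}), the excess of the C rate observed in Ref.~\cite{moretti} behaves as
\begin{equation}\label{excess}
G^C-G^D=\frac{\pi^2C_F}{4860}\big(180C_F^3+150C_F^2C_A+79C_FC_A^2+14C_A^3\big)L^6
+{\cal O}(L^5),
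\end{equation}
where the coefficient equals $6.912$.

The values of $y$ tabulated in Ref.~\cite{moretti} have $L<7$. The terms of eq.~(\ref{G})
are not decreasing there, so the truncated polynomial cannot be used as it stands. A more
stable quantity is the eighth root,
\begin{equation}\label{root}
\Lambda\equiv\Big(\frac G{0.7220}\Big)^{1/8}=L-2.361+\frac{\eta}L+{\cal O}(L^{-2}),\qquad
\eta^D=-1.03,\quad\eta^C=0.16 .
\end{equation}
It is compared with the published rates in Tab.~\ref{tab2}. In the D scheme at $y=0.001$, the
new term reduces the discrepancy in $G$ from 33\% to 2\%. This is partly fortuitous: in the C
scheme the new term is small and brings no improvement, and 25\% remains.

The last column of Tab.~\ref{tab2} tests eq.~(\ref{excess}) directly. It should tend to a
constant if the coefficient $6.912$ is right, and it stays near $3.4$ while $G^C-G^D$ changes by
a factor of 500. The size of this constant indicates that the uncalculated $L^5$ term of the
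difference is large. These comparisons support the result, but they are not a precision test.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{|c|c|cc|cc|c|}
\hline
&$\Lambda$&\multicolumn{2}{c|}{$\Lambda^D$}&\multicolumn{2}{c|}{$\Lambda^C$}&
$L-\big[(G^C-G^D)/6.912\big]^{1/6}$\\
$y$&NDL&NNDL&Ref.~\cite{moretti}&NNDL&Ref.~\cite{moretti}&Ref.~\cite{moretti}\\ \hline\hline
0.001&4.55&4.40&4.39&4.57&4.45&3.47\\
0.002&3.85&3.69&3.67&3.88&3.74&3.37\\
0.003&3.45&3.27&3.24&3.48&3.31&3.36\\
0.005&2.94&2.74&2.69&2.97&2.74&3.41\\
0.010&2.24&2.02&1.90&2.28&1.94&3.39\\ \hline
\end{tabular}
\caption{Eq.~(\ref{root}) without (NDL) and with (NNDL) the term $\eta/L$. The other entries are
derived from the LEP1 cross sections in Table 1 of Ref.~\cite{moretti}, with $\alpha_s=0.120$
and $\sigma_{\rm tot}=39.86$ nb as given there, and assuming five flavours. For the five values
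of $y$ not shown, the last column lies between 3.42 and 3.55.}
\label{tab2}
\end{center}
\end{table}

\medskip
Beyond LO, the Durham recombination creates jets and competes with soft freezing. Expanding
eq.~(\ref{omega}) gives $\omega_i=C_i\lam+\frac1{12}auC_i(C_A-2C_i)\lam^3+\dots$, and
eqs.~(\ref{Phi})--(\ref{S}) then yield
\begin{align}
\ln\frac{\Phi^C}{\Phi^D}={}&(u-1)\,C_F\,a^2L^2\Big[u\Delta_q-\frac{\pi^2}8C_F\Big]\nonumber\\
&+u(u-1)\,C_F\,\frac{a^3L^4}{12}\Big[C_A\big(u\Delta_g+(u-1)\Delta_q\big)
-\frac{\pi^2}{16}\big(2C_A^2+C_FC_A-2C_F^2\big)\Big]+\dots\label{a3}
\end{align}
The second line is the first term that is sensitive to the random walk. It could be tested with
existing ${\cal O}(\alpha_s^3)$ programs, which we have not done.

The mean number of jets, $\langle n\rangle=d\Phi/du$ at $u=1$, can be given to all orders. The
differences $\delta N_i=N_i^D-N_i^C$ obey
\begin{equation}
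\delta N_i'=aC_i\,I\,\delta N_g+\sigma_i,\qquad
\sigma_i=a^2C_i\Big(\frac{\pi^2}8\omega_i-\Delta_i\lam\Big),
\end{equation}
where now $\Xi=a\lam^2/4$. The solution is
$\delta N_g=\int_0^Ld\lam\,\cosh[\gamma_0(L-\lam)]\,\sigma_g$ and
$\delta N_q=r\,\delta N_g+I(\sigma_q-r\sigma_g)$. With $\nu=\gamma_0L$, an integration by parts
gives
\begin{align}
\langle n\rangle_D-\langle n\rangle_C={}&\frac{\pi^2}4aC_F\int_0^\nu dv\Big[e^{-v^2/4}\sinh(\nu-v)
-(1-r)\,e^{-rv^2/4}\int_0^vdw\,e^{-(1-r)w^2/4}\Big]\nonumber\\
&-\frac{2\pi^2}9aC_F\Big[\cosh\nu-1-\frac{1-r}3\nu^2\Big].\label{mean}
\end{align}
Added to the Cambridge result of Ref.~\cite{mss}, this is the Durham mean multiplicity at NNDL
accuracy. At large $\nu$ its ratio to the DL multiplicity, $re^\nu$, tends to
\begin{equation}
\pi^2\Big[\frac{e\sqrt\pi\,{\rm erfc}(1)}8-\frac19\Big]aC_A\simeq-0.162\,aC_A .
\end{equation}
The two effects thus cancel to a large extent in the mean, whereas only soft freezing is
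present in the LO rates.

In summary, we have derived equations that give all the $e^+e^-$ jet fractions, the six-jet one
included, at NNDL accuracy and to all orders in $\alpha_s$. They hold in both the Durham and
Cambridge schemes, and this is the first accuracy at which the two differ. The results are at
parton level and refer to the regime $L\gg1$, $\alpha_sL^2\lesssim1$. A comparison with data
will require matching them to exact matrix elements such as those of
Refs.~\cite{moretti,nlo}.

\end{document}
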